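# Identifying Average Peer Effects with Heterogeneous Agents and Randomized Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when an experiment on a network identifies a nonnegatively weighted average of endogenous peer effects. Responses may be nonlinear and arbitrarily heterogeneous, subject to monotonicity and a contraction condition. For every strongly connected network and every design with finite support, such an average is identified if and only if the design contains two assignments that are ordered coordinatewise and agree on some agent and all of her peers. When the condition fails, as it does under complete randomization, the impossibility covers every function of the distribution of the data. The textbook linear-in-means model with Student errors is then observationally equivalent to a model in which every marginal peer effect is larger, and to another in which every one is smaller. Under independent assignment, we characterize the linear network instruments that yield such an average. The usual peers-of-peers estimand does so only under an exact regularity condition on the network. Deleting own and peers' treatments from its instrument restores the interpretation and permits root-$n$ estimation from one network.

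## 1 Introduction

Experiments in classrooms, villages and firms are often used to measure how a person's outcome responds to the outcomes of her peers. The usual specification is the *linear-in-means* model (Manski, 1993),

$$
y_i=\alpha+\beta\sum_j w_{ij}y_j+\gamma x_i+\delta\sum_j w_{ij}x_j+\varepsilon_i, \tag{1.1}
$$

where $x_i$ is the treatment of agent $i$, $W=[w_{ij}]$ is the row-normalized adjacency matrix, and $\beta$ is the endogenous peer effect. Bramoullé, Djebbari, and Fortin (2009) and De Giorgi, Pellizzari, and Redaelli (2010) showed that the treatments of peers of peers can identify $\beta$. Estimation typically uses two-stage least squares (2SLS) with instruments $W^2x,\dots,W^px$ (Kelejian and Prucha, 1998). Bramoullé, Djebbari, and Fortin (2020) survey this literature.

Model (1.1) gives everyone the same coefficients. When responses differ in unobserved ways, a standard requirement is that an estimand be a nonnegatively weighted average of individual effects (Imbens and Angrist, 1994; Angrist, Graddy, and Imbens, 2000; Blandhol et al., 2022). This raises two questions. Which network experiments identify *some* such average of peer effects? And is the estimand in common use one of them?

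Earlier work studies particular estimands. The closest result is due to Menzel (2026), who adapts the peers-of-peers strategy to recover weighted average derivatives when responses are smooth and the intervention is infinitesimal. Mogstad, Torgovitsky, and Volpe (2024) analyze least squares and instrumental variable (IV) estimands with heterogeneous linear interactions in groups. Herstad and Shin (2024) consider effects that depend on a peer's rank. Hoshino (2023) and Leung (2024) interpret estimands for spillovers from peers' treatments. Manski (2013) and Lazzati (2015) use monotone interactions to bound treatment responses. To our knowledge, no necessary and sufficient condition is available for either question.

This article answers both. An average peer effect is identified exactly when the design can raise some treatments, lower none, and leave one agent and her peers untouched (Theorem 1). Independent assignment satisfies this condition on every network that is not complete. A design that fixes the number of treated agents never does, even when it identifies $\beta$ in (1.1). Under such a design, and with enough noise, a population whose peer effects all equal $0.01$ generates exactly the same data as one whose peer effects all exceed $0.99$ (Theorem 2). Under independent assignment, we characterize the admissible instrument matrices (Theorem 3) and the networks on which just-identified 2SLS qualifies (Corollary 3.1).

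The sufficiency arguments follow Angrist, Graddy, and Imbens (2000), and extend the type of conclusion in Menzel (2026) to discrete interventions and nonsmooth responses. The main contribution is necessity. A counterexample to one estimator would leave open whether variances, quantiles or other features of the data could succeed. We rule this out in two steps. A separation argument matches all conditional means using agents whose peer effects lie on one side of $\beta$. A coupling lemma then turns equality of means into equality of distributions.

Section 2 sets out notation. Section 3 presents the model and the identification results, and Section 4 treats estimation from a single network. Section 5 works through an example, and Section 6 concludes. Proofs are in the supplemental materials.

## 2 Preliminaries

There are $n\ge2$ agents. The known matrix $W$ is nonnegative, has zero diagonal and unit row sums, and is irreducible, so that the network is strongly connected. We write $\bar y=Wy$ for the vector of peer means and
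$$E_i=\{i\}\cup\{j:w_{ij}>0\}$$
for agent $i$ together with her peers. Inequalities between vectors hold coordinatewise. The vector of ones is $\mathbf 1$, the $k$th unit vector is $e_k$, and $\langle A,B\rangle=\sum_{i,k}a_{ik}b_{ik}$.

Treatments take values in a finite set $\mathcal X\subset\mathbb R$. The *design* is the distribution of the assignment $x\in\mathcal X^n$, and $\mathcal S$ is its support. Identification refers to the joint distribution of $(x,y)$, which independent replications of the network would reveal.

**Definition 2.1 (Ordered Pair).** Two distinct assignments $x,x'\in\mathcal S$ form an *ordered pair for agent $i$* if $x\le x'$ and $x_{E_i}=x'_{E_i}$.

A density $p$ on $\mathbb R^n$ is *regular* if it is positive, has a finite first moment, and $\log p$ is Lipschitz. It is *heavy-tailed* if it is regular and $\sup_z p(cz)/p(z)<\infty$ for every $c>0$. Invertible linear transformations preserve both properties. Independent logistic errors have a regular density. Independent Student errors, with any scale and more than one degree of freedom, have a heavy-tailed density.

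## 3 Heterogeneous Peer Effects Model and Identification

A *profile* $f=(f_1,\dots,f_n)$ consists of response functions $f_i:\mathbb R\times\mathcal X^{E_i}\to\mathbb R$. Outcomes solve
$$y_i=f_i(\bar y_i,x_{E_i}),\qquad i=1,\dots,n. \tag{3.1}$$
The *marginal peer effects* of the profile are the difference quotients
$$\frac{f_i(s',\xi)-f_i(s,\xi)}{s'-s},\qquad s\ne s',\quad \xi\in\mathcal X^{E_i}.$$
The profile is random, and its components may be arbitrarily dependent.

**Assumption 1 (Monotone Responses).** There are constants $0<b_1\le b_2<1$ such that, almost surely:

*(i)* all marginal peer effects lie in $[b_1,b_2]$;

*(ii)* each $f_i$ is nondecreasing in every treatment and strictly increasing in $x_i$.

By *(i)*, the right side of (3.1) is a contraction in the maximum norm. Each assignment therefore has a unique equilibrium $y(x)$. By *(ii)*, raising treatments raises all outcomes (Lemma B.1).

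**Assumption 2 (Randomization).** The assignment is independent of the profile, and $\mathbb E\|y(x)\|<\infty$ for all $x\in\mathcal S$.

A *structure* is a distribution of profiles that satisfies both assumptions. Model (1.1) is a structure when $\beta\in(0,1)$, $\gamma>0$, $\delta\ge0$, and the errors are integrable and independent of $x$. Under the same condition on the errors, so is the *linear model*
$$y=\alpha\mathbf 1+BWy+(\Gamma+\Delta W)x+\varepsilon, \tag{3.2}$$
where $B,\Gamma,\Delta$ are diagonal with entries $\beta_i\in(0,1)$, $\gamma_i>0$ and $\delta_i\ge0$. Two structures are *observationally equivalent* if they generate the same distribution of $(x,y)$.

**Definition 3.1 (Causal Estimand).** An *estimand* $\tau$ is a real function on some set of distributions of $(x,y)$. It is *causal* if, wherever it is defined, $\tau\in[b_1,b_2]$ for every structure that generates the distribution and satisfies Assumption 1 with bounds $b_1,b_2$.

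Every estimand that is a convex average of marginal peer effects is causal, however its weights depend on the structure. Our negative results therefore apply to all such averages. Our positive results give the weights explicitly.

### 3.1 Designs That Identify an Average Peer Effect

**Theorem 1 (Identification).** *A causal estimand defined for all structures exists if and only if the design contains an ordered pair for some agent. More precisely:*

*(a) If $x,x'$ is an ordered pair for agent $i$, then*
$$\frac{\mathbb E[y_i\mid x']-\mathbb E[y_i\mid x]}{\mathbb E[\bar y_i\mid x']-\mathbb E[\bar y_i\mid x]} \tag{3.3}$$
*is defined for every structure and is a convex average of marginal peer effects.*

*(b) Suppose there is no ordered pair. Take any model (1.1) with $\beta\in(0,1)$, $\gamma,\delta>0$ and a heavy-tailed error density. It is observationally equivalent to a structure with $b_1>\beta$, and also to a structure with $b_2<\beta$.*

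Part (b) holds at every signal-to-noise ratio. Its source is that, without an ordered pair, any comparison that holds $x_{E_i}$ fixed raises one treatment and lowers another. The direction in which $\bar y_i$ moves then depends on who responds more strongly, so each comparison admits defiers.

Homogeneity conceals this problem. Consider four agents on a line, with equal weights on neighbors and exactly one agent treated. In (1.1), the effect on $y_2$ of treating agent 4 is $\beta/2$ times the effect of treating agent 3. Comparing these two assignments in (3.3), with $i=1$, therefore identifies $\beta$. By Theorem 1, neither this ratio nor any replacement for it is causal.

For common designs, the ambiguity can be as large as the model permits.

**Theorem 2 (Fixed Treatment Totals).** *Suppose $a^\top x$ is constant on $\mathcal S$ for some vector $a$ with positive entries. Take any linear model (3.2) with $\varepsilon=\sigma\varepsilon_0$, where $\varepsilon_0$ has a regular density. For every $b\in(0,1)$ and all sufficiently large $\sigma$, it is observationally equivalent to a structure with $b_1>b$.*

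The hypothesis covers complete randomization, matched pairs, and stratified designs with fixed counts. It also covers cluster designs with a fixed number of treated clusters, by taking $a_k$ to be the reciprocal of the size of $k$'s cluster.

Monotonicity in treatments cannot be replaced by a better design.

**Proposition 1 (Role of Monotonicity).** *If Assumption 1(ii) is removed, the conclusion of Theorem 1(b) holds for every design.*

### 3.2 Network Instruments

Suppose now that treatments are independent and identically distributed, with positive variance. For any structure, let $\Pi=\operatorname{cov}(y,x)/\operatorname{var}(x_1)$. In (3.2),
$$\Pi=(I-BW)^{-1}(\Gamma+\Delta W).$$
A nonrandom matrix $Z$ defines the instrument $Z(x-\mathbb Ex)$ and the estimand
$$\tau_Z=\frac{\langle Z,\Pi\rangle}{\langle Z,W\Pi\rangle}.$$
We call $Z$ *relevant* if the denominator is nonzero for at least one structure of the form (1.1).

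Let $x^{(k)}$ be $x$ with its $k$th coordinate replaced by an independent copy $x_k'$. Let $m_{ik}$ be the marginal peer effect of $f_i(\cdot,x_{E_i})$ between $\bar y_i(x)$ and $\bar y_i(x^{(k)})$, with $m_{ik}=b_1$ if the two coincide.

**Theorem 3 (Causal Instruments).** *Let $Z$ be relevant. Then $\tau_Z$ is causal if and only if $z_{ik}=0$ whenever $k\in E_i$ and all nonzero entries of $Z$ have the same sign. In that case $\tau_Z$ is defined for every structure, and*
$$\tau_Z=\frac{\sum_{i,k}\mathbb E[\omega_{ik}m_{ik}]}{\sum_{i,k}\mathbb E[\omega_{ik}]},\qquad
\omega_{ik}=|z_{ik}|\,(x_k'-x_k)\big(\bar y_i(x^{(k)})-\bar y_i(x)\big)\ge0. \tag{3.4}$$

Let $\tau_p$ be the population 2SLS coefficient on $Wy$ in (1.1), pooled over agents, with instruments $\mathbf 1,x,Wx,\dots,W^px$.

**Corollary 3.1 (Peers-of-Peers 2SLS).** *Let $I,W,W^2$ be linearly independent. Then $\tau_2$ is causal if and only if there are constants $a_0,a_1$ such that*
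$$(W^2)_{ii}=a_0\ \text{ for all } i,\qquad (W^2)_{ij}=a_1w_{ij}\ \text{ whenever } w_{ij}>0. \tag{3.5}$$
*If (3.5) fails, then $\tau_p$ is not causal for any $p\ge2$.*

On an undirected, unweighted network in which all agents have the same degree, (3.5) says that every link lies in the same number of triangles. Linear independence of $I,W,W^2$, which suffices in the homogeneous model, is thus far from sufficient here.

## 4 Estimation

Theorem 3 suggests a simple repair. Let $Z$ be $W^2$ with every entry $(i,k)$, $k\in E_i$, set to zero. For independent Bernoulli$(\pi)$ treatments with $0<\pi<1$, put $h=Z(x-\pi\mathbf 1)$ and
$$\widehat\tau=\frac{h^\top y}{h^\top Wy}.$$
We condition on the profile and treat it as nonrandom. The estimand $\tau_Z$ then averages the peer effects of the agents in the observed network. No restriction on dependence among their unobservables is needed.

**Assumption 3 (Bounded Degrees and Outcomes).** The matrix $W$ is the row normalization of a connected, undirected, unweighted graph that is not complete and has maximum degree $d$. Outcomes lie in $[0,1]$ under every assignment.

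**Theorem 4 (Single-Network Estimation).** *Let Assumptions 1–3 hold, and put $c=d+2d(d+1)/(1-b_2)$. For every $\eta\in(0,1)$, with probability at least $1-\eta$,*
$$\big|h^\top y-\tau_Z\,h^\top Wy\big|\le c\sqrt{\tfrac n2\log(2/\eta)}. \tag{4.1}$$
*Along any sequence of networks with $d$ and $b_2$ fixed and $\liminf n^{-1}\mathbb E[h^\top Wy]>0$, we have $\widehat\tau-\tau_Z=O_p(n^{-1/2})$.*

Given a value of $b_2$, inverting (4.1) yields a finite-sample confidence set that is valid at any instrument strength. The constant is conservative. Menzel (2026) develops normal approximations for related estimators.

## 5 Numerical Illustration

Take three agents on a line, with equal weights on neighbors and independent, identically distributed treatments. Give every agent the peer effect $\beta_i=1/2$ and the contextual effect $\delta_i=1$. Let the own-treatment effect be $\gamma_e$ at the two ends and $\gamma_c$ at the center.

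After partialling out $x$ and $Wx$, the 2SLS instrument matrix is $Z_0=W^2-\frac23I$. Since $W^3=W$, we have $W(I-\frac12W)^{-1}=\frac43W+\frac23W^2$. Hence
$$\langle Z_0,(I-\tfrac12W)\Pi\rangle=\frac{\gamma_c-\gamma_e}{3},\qquad
\langle Z_0,W\Pi\rangle=\frac{2(\gamma_e+\gamma_c)+8}{9},$$
and $\tau_2-\frac12$ is the ratio of these two quantities. The following values are exact.

| $(\gamma_e,\gamma_c)$ | Every agent's peer effect | Standard 2SLS, $\tau_2$ | Instrument of Section 4 |
|---|---|---|---|
| $(1,1)$ | $1/2$ | $1/2$ | $1/2$ |
| $(7,1)$ | $1/2$ | $-1/4$ | $1/2$ |
| $(1,7)$ | $1/2$ | $5/4$ | $1/2$ |

Heterogeneity in own-treatment effects alone can reverse the sign of the standard estimand or move it outside the stable range.

## 6 Conclusion

With heterogeneous monotone responses, a network experiment identifies an average endogenous peer effect exactly when its design contains an ordered pair. An experimenter can secure such a pair on any network that is not complete by assigning treatments independently. The analyst then obtains nonnegative weights by removing own and peers' treatments from the instrument, entry by entry. Controlling for those treatments linearly is enough only under (3.5).

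The negative results concern exact identification on a fixed network with finitely many treatment levels. They do not quantify the gap in Theorem 1(b) or the noise level in Theorem 2. Nor do they exclude approximately causal estimands on large sparse networks with prior bounds on effect sizes. Sharp bounds in that setting, and designs with continuous support, remain to be studied.

## References

Angrist, J. D., K. Graddy, and G. W. Imbens. 2000. "The Interpretation of Instrumental Variables Estimators in Simultaneous Equations Models with an Application to the Demand for Fish." *Review of Economic Studies* 67: 499–527.

Blandhol, C., J. Bonney, M. Mogstad, and A. Torgovitsky. 2022. "When Is TSLS Actually LATE?" NBER Working Paper 29709.

Bramoullé, Y., H. Djebbari, and B. Fortin. 2009. "Identification of Peer Effects through Social Networks." *Journal of Econometrics* 150: 41–55.

———. 2020. "Peer Effects in Networks: A Survey." *Annual Review of Economics* 12: 603–629.

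De Giorgi, G., M. Pellizzari, and S. Redaelli. 2010. "Identification of Social Interactions through Partially Overlapping Peer Groups." *American Economic Journal: Applied Economics* 2 (2): 241–275.

Herstad, E. I., and M. Shin. 2024. "Identification of Heterogeneous Peer Effects." arXiv:2410.14317.

Hoshino, T. 2023. "Causal Interpretation of Linear Social Interaction Models with Endogenous Networks." arXiv:2308.04276.

Imbens, G. W., and J. D. Angrist. 1994. "Identification and Estimation of Local Average Treatment Effects." *Econometrica* 62: 467–475.

Kelejian, H. H., and I. R. Prucha. 1998. "A Generalized Spatial Two-Stage Least Squares Procedure for Estimating a Spatial Autoregressive Model with Autoregressive Disturbances." *Journal of Real Estate Finance and Economics* 17: 99–121.

Lazzati, N. 2015. "Treatment Response with Social Interactions: Partial Identification via Monotone Comparative Statics." *Quantitative Economics* 6: 49–83.

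Leung, M. P. 2024. "Causal Interpretation of Estimands Defined by Exposure Mappings." arXiv:2403.08183.

Manski, C. F. 1993. "Identification of Endogenous Social Effects: The Reflection Problem." *Review of Economic Studies* 60: 531–542.

———. 2013. "Identification of Treatment Response with Social Interactions." *Econometrics Journal* 16: S1–S23.

McDiarmid, C. 1989. "On the Method of Bounded Differences." In *Surveys in Combinatorics*, 148–188. Cambridge University Press.

Menzel, K. 2026. "Fixed-Population Causal Inference for Models of Equilibrium." arXiv:2501.19394, version of August 2026.

Mogstad, M., A. Torgovitsky, and O. Volpe. 2024. "Peer Effects in Linear-in-Means Models with Heterogeneous Interaction Effects." Working paper.

---

# Supplemental Materials

A *schedule* is an element $x\mapsto y(x)$ of the finite-dimensional space $\mathscr V=(\mathbb R^n)^{\mathcal S}$. A profile *generates* the schedule of its equilibria. Vectors in $\mathbb R^n$ are identified with constant schedules.

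A profile is *weak* if each $f_i$ is nondecreasing in every treatment. It is *strict* if, for some $c>0$, raising any one treatment in $E_i$ raises $f_i(s,\cdot)$ by at least $c$, for all $i$ and $s$.

For an open interval $J\subset(0,1)$, let $\mathscr T_J$ be the set of schedules generated by strict profiles whose marginal peer effects lie in a compact subset of $J$. Let $\mathscr C_J$ be its closed convex hull.

## Appendix A: Proofs of Main Results

**Proof of Theorem 1.** *(a)* By Lemma B.1 and Assumption 1*(ii)*, every coordinate of $y(x')-y(x)$ is positive. Hence $D=\bar y_i(x')-\bar y_i(x)>0$. Since $x_{E_i}=x'_{E_i}$, we have $y_i(x')-y_i(x)=mD$ for a marginal peer effect $m$. By Assumption 2, the ratio (3.3) equals $\mathbb E[mD]/\mathbb E[D]$.

*(b)* Let $J$ be $(\beta,1)$ or $(0,\beta)$. Let $\mu$ be the schedule of (1.1) with $\varepsilon=0$, and let $p$ be the density of $(I-\beta W)^{-1}\varepsilon$. We must find a structure with $[b_1,b_2]\subset J$ under which $y(x)-\mu(x)$ has density $p$ for every $x\in\mathcal S$.

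By Lemma B.3, $\mu$ is interior to $\mathscr C_J$. Take the open set $U$ from Lemma B.2(c), and then the constant $\rho$ from Lemma B.4.

Put $q(z)=\lambda p(cz)$. Choose $c>0$ so small that $\log q$ is $\rho$-Lipschitz. Since $p$ is heavy-tailed, we can choose $\lambda>0$ so that $q\le p$, and the ratio $p/q$ is bounded. Let $p_1=p-q\ge0$.

Let $\mu'$ be the schedule of (1.1) with $\varepsilon=0$ and $\beta$ replaced by $\beta'\in J$. Then $v=\mu'-\mu\to0$ as $\beta'\to\beta$. Define
$$F_x(z)=v(x)\int_0^1p_1(z-sv(x))\,ds.$$
In the sense of distributions,
$$\operatorname{div}F_x=p_1-p_1(\cdot-v(x)).$$
Both $\log p$ and $\log q$ are Lipschitz, and $p/q$ is bounded. Therefore $\|F_x\|+|\operatorname{div}F_x|\le C\|v(x)\|\,q$ when $\|v(x)\|\le1$, with $C$ independent of $\beta'$. Fix $\beta'$ so that $C\|v(x)\|\le\rho$ and $\|v(x)\|\le 1$ for all $x$.

Lemma B.4 gives a positive measure on schedules $u+z$, with $u\in U$, under which $y(x)-\mu(x)$ has density
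$$q+p_1-p_1(\cdot-v(x)).$$
Add the measure on schedules $\mu'+z$ in which $z$ has density $p_1$. It contributes the density $p_1(\cdot-v(x))$. Under the sum, $y(x)-\mu(x)$ has density $q+p_1=p$ for every $x$. In particular, the sum is a probability measure with finite first moments.

By Lemma B.2(c), the first component is generated by strict profiles with marginal peer effects in one compact subset of $J$. The second is generated by strict profiles with peer effect $\beta'$. Drawing the profile independently of $x$ gives the required structure.

A causal estimand at this distribution would have to be both larger and smaller than $\beta$. Together with (a), this proves the equivalence. ∎

**Proof of Theorem 2.** Distinct points of $\mathcal S$ are incomparable, so there is no ordered pair. Put $J=(b,1)$ and $\Pi_b=(I-bW)^{-1}(I+W)$. By Lemma B.3, the schedule $x\mapsto\Pi_bx$ is interior to $\mathscr C_J$.

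Let $\Pi=(I-BW)^{-1}(\Gamma+\Delta W)$. Its entries are positive, and
$$\Pi_{ik}=\beta_i(W\Pi)_{ik}<(W\Pi)_{ik}\qquad\text{for }k\notin E_i.$$
Define
$$v^k=\Pi e_k+ta_k\mathbf 1-\lambda\Pi_be_k.$$
Because $W\mathbf 1=\mathbf 1$ and $b<1$, we can choose first $t$ large and then $\lambda>0$ small so that, for all $i$ and $k$,
$$v_i^k>b(Wv^k)_i>0,\qquad\text{and}\qquad v^k_i<(Wv^k)_i\ \text{ if }k\notin E_i.$$
For each $k$, consider the profile
$$f^k_i(s,\xi)=\begin{cases} s\,v^k_i/(Wv^k)_i, & k\notin E_i,\\[2pt] bs+\big(v_i^k-b(Wv^k)_i\big)\xi_k, & k\in E_i.\end{cases}$$
It is weak, its finitely many slopes lie in $[b,1)$, and it generates $x\mapsto v^kx_k$. By Lemma B.2(b), this schedule belongs to $\mathscr C_J$. Moreover,
$$\Pi x=\lambda\Pi_bx+\sum_kv^kx_k-t(a^\top x)\mathbf 1 .$$
The first term is interior to the convex cone $\mathscr C_J$, the second belongs to it, and the third is constant on $\mathcal S$. By Lemma B.2(a), the error-free schedule $\mu$ of (3.2) is interior to $\mathscr C_J$.

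Take $U$ and $\rho$ from Lemmas B.2(c) and B.4. The density $q$ of $\sigma(I-BW)^{-1}\varepsilon_0$ has a $\rho$-Lipschitz logarithm for all large $\sigma$. Lemma B.4 with $F_x=0$, followed by Lemma B.2(c), gives the structure. ∎

**Proof of Proposition 1.** Delete the monotonicity requirements from the definitions of weak and strict profiles. Lemmas B.1, B.2 and B.4 hold with the same proofs. In the proof of Lemma B.3, replace $1\{\xi_j\ge x_j^*\}$ by $1\{\xi_j=x_j^*\}$. Every $x\ne x^*$ with $x_{E_i}=x^*_{E_i}$ then sets one of these indicators to zero. This is the only place where the absence of ordered pairs was used, so the proof of Theorem 1(b) applies to every design. ∎

**Proof of Theorem 3.** *Sufficiency.* We may assume $Z\ge0$, and relevance gives $Z\neq0$. By exchangeability of $x_k$ and $x_k'$,
$$2\operatorname{cov}(y_i,x_k)=\mathbb E\big[(x_k'-x_k)(y_i(x^{(k)})-y_i(x))\big],$$
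and the same identity holds for $\bar y_i$. If $z_{ik}>0$, then $k\notin E_i$, so
$$y_i(x^{(k)})-y_i(x)=m_{ik}\big(\bar y_i(x^{(k)})-\bar y_i(x)\big).$$
By Lemma B.1, $\omega_{ik}\ge0$, with strict inequality when $z_{ik}>0$ and $x_k'\ne x_k$. This proves (3.4) and shows that its denominator is positive.

*Necessity.* Take a structure (1.1), with peer effect $\beta$ and matrix $\Pi_0$, for which $\langle Z,W\Pi_0\rangle\ne0$. Replacing $Z$ by $-Z$ if needed, assume this number is positive. Causality gives $\tau_Z=\beta$ at this structure, so $\langle Z,(I-\beta W)\Pi_0\rangle=0$.

Now draw the profile from this structure with probability $1-t$, and from a linear model with matrix $\Pi_1$ with probability $t$. The mixture has matrix $\Pi_t=(1-t)\Pi_0+t\Pi_1$, and
$$\tau_Z-\beta=t\,\frac{\langle Z,(I-\beta W)\Pi_1\rangle}{\langle Z,W\Pi_t\rangle}.$$
The denominator is positive for small $t>0$. Causality requires $\tau_Z\ge\beta$ when all $\beta_i\ge\beta$, and $\tau_Z\le\beta$ when all $\beta_i\le\beta$. Lemma B.5 completes the proof. ∎

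**Proof of Corollary 3.1.** Let $P$ be the orthogonal projection onto the orthogonal complement of $\operatorname{span}\{I,W\}$ within $\operatorname{span}\{I,W,\dots,W^p\}$. Since $W\mathbf 1=\mathbf 1$, centering $x$ changes neither the span of the instruments nor that of the controls. For $\tilde x=x-\mathbb Ex$,
$$\mathbb E[(A\tilde x)^\top A'\tilde x]=\operatorname{var}(x_1)\langle A,A'\rangle,\qquad \mathbb E[(A\tilde x)^\top y]=\operatorname{var}(x_1)\langle A,\Pi\rangle.$$
Partialling out the controls therefore gives
$$\tau_p=\frac{\langle P(W\Pi),\Pi\rangle}{\|P(W\Pi)\|^2}.$$
Put $Z_0=P(W^2)=W^2-a_0I-a_1W\ne0$, where $a_0=\operatorname{tr}(W^2)/n$ and $a_1=\langle W^2,W\rangle/\langle W,W\rangle$. Condition (3.5) holds exactly when $(Z_0)_{ik}=0$ for all $k\in E_i$. In that case $Z_0\ge0$. Since $\tau_2=\tau_{Z_0}$, the sufficiency argument above shows that $\tau_2$ is causal.

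Conversely, suppose $\tau_p$ is causal. Put $\Pi_0=(I-\beta W)^{-1}(I+W)$ and $Z_\beta=P(W\Pi_0)$. As $\beta\downarrow0$, we have $Z_\beta\to Z_0$, so $Z_\beta\ne0$ for small $\beta$. For the mixtures used above, $P((I-\beta W)\Pi_0)=0$ gives
$$\tau_p-\beta=t\,\frac{\langle P(W\Pi_t),(I-\beta W)\Pi_1\rangle}{\|P(W\Pi_t)\|^2}.$$
Dividing by $t$ and letting $t\downarrow0$ shows that $Z_\beta$ satisfies the hypothesis of Lemma B.5. Hence $(Z_\beta)_{ik}=0$ for $k\in E_i$. Letting $\beta\downarrow0$ gives (3.5). ∎

**Proof of Theorem 4.** Let $d_i\ge1$ be the degrees, so that $\sum_id_iw_{ij}=d_j$. The row sums of $Z$ are at most $1$, which gives $|h_i|\le1$. Its column sums are at most $d$, because $\sum_id_i(W^2)_{ik}=d_k$.

Let $v$ be the change in $y$ when $x_k$ moves from $0$ to $1$ with the other treatments fixed. Then $0\le v_i\le1$, and $v_i\le b_2(Wv)_i$ whenever $k\notin E_i$. At most $d+1$ agents have $k\in E_i$. Multiplying by $d_i$ and summing gives
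$$\sum_id_i(Wv)_i=\sum_id_iv_i\le\frac{d(d+1)}{1-b_2}.$$

Put $T=h^\top(y-\tau_ZWy)$. It has mean zero, and $\tau_Z\in(0,1)$ by (3.4). When $x_k$ changes, the change in $h$ contributes at most $d$ to the change in $T$. The change in $y$ contributes at most $\sum_i(v_i+(Wv)_i)$. The total is at most $c$.

McDiarmid's (1989) inequality states that a function of $n$ independent variables, which changes by at most $c$ with each of them, satisfies
$$\Pr(|T-\mathbb ET|>t)\le2\exp\big(-2t^2/(nc^2)\big).$$
This proves (4.1). The same bound applies to $h^\top Wy$, which therefore equals its expectation plus $O_p(\sqrt n)$. The rate follows from $\widehat\tau-\tau_Z=T/(h^\top Wy)$. ∎

## Appendix B: Auxiliary Results

**Lemma B.1 (Comparative Statics).** *Let $y$ solve (3.1) for $(f,x)$ and let $y'$ solve it for $(f',x')$. Suppose the marginal peer effects of $f$ lie in $[b_1,b_2]\subset(0,1)$. Put*
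$$g_i=f_i'(\bar y_i',x'_{E_i})-f_i(\bar y_i',x_{E_i}).$$
*Then $y'-y=Rg$, where $R$ has positive entries and row sums at most $1/(1-b_2)$.*

**Proof.** We have $y'-y=g+MW(y'-y)$, where $M$ is diagonal with entries in $[b_1,b_2]$. Thus $R=\sum_{l\ge0}(MW)^l$. Irreducibility of $W$ makes every entry positive, and $W\mathbf 1=\mathbf 1$ gives the bound on the row sums. ∎

**Lemma B.2 (Attainable Schedules).**

*(a) The set $\mathscr C_J$ is a convex cone and is invariant under adding constant schedules.*

*(b) It contains the schedule of every weak profile whose marginal peer effects lie in a compact subset of $\bar J\cap(0,1)$.*

*(c) If $\mu$ is interior to $\mathscr C_J$, there is an open set $U\subset\mathscr V$ with $\mu\in\operatorname{conv}U$ and the following property. The schedules $u+z$, for $(u,z)\in U\times\mathbb R^n$, are generated by strict profiles that depend measurably on $(u,z)$ and have marginal peer effects in one compact subset of $J$.*

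**Proof.** *(a)* If $f$ generates $y$, then $\lambda f_i(s/\lambda,\xi)$ generates $\lambda y$ for $\lambda>0$, and $f_i(s-(Wz)_i,\xi)+z_i$ generates $y+z$. Both operations preserve strictness and the set of marginal peer effects.

*(b)* Fix $b_*\in J$. For $t\in(0,1)$, the profile
$$(1-t)f_i(s,\xi)+t\Big(b_*s+\sum_{j\in E_i}\xi_j\Big)$$
is strict and has marginal peer effects in a compact subset of $J$. Its schedule converges to that of $f$ as $t\downarrow0$. This follows from Lemma B.1, with the original profile in the role of $f'$.

*(c)* Call a schedule *separated* if $\bar y_i(x)\ne\bar y_i(x')$ for all $i$ and all distinct $x,x'\in\mathcal S$. Let $\mathscr U$ be the set of separated schedules in $\mathscr T_J$.

First, $\mathscr U$ is dense in $\mathscr T_J$. Given $x\ne x'$, choose $k$ with $x_k\ne x_k'$ and add $t\,1\{\xi_k=x_k\}$ to $f_k$. For small $t>0$ the profile remains strict and keeps its marginal peer effects. By Lemma B.1, the schedule moves by $O(t)$, the vector $y(x')$ is unchanged, and every coordinate of $y(x)$ increases. For small $t$, this removes all ties between $x$ and $x'$ and creates no new ties. Repeat the step for each of the finitely many pairs.

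Second, $\mathscr U$ is open. Let $f$ be a strict profile that places $y$ in $\mathscr U$, and let $u$ be close to $y$. For each $i$ and $\xi$, let $\varphi_{i,\xi}$ interpolate linearly between the points
$$\Big(\bar u_i(x),\ u_i(x)-f_i(\bar u_i(x),\xi)\Big),\qquad x\in\mathcal S,\ x_{E_i}=\xi .$$
Extend it as a constant beyond the extreme points, and set it to zero if there are no such $x$. As $u\to y$, the first coordinates stay apart and the second coordinates tend to zero. Both the supremum norm and the Lipschitz constant of $\varphi_{i,\xi}$ therefore tend to zero.

On a neighborhood of $y$, the profiles $f_i(s,\xi)+\varphi_{i,\xi}(s)$ are thus strict and have marginal peer effects in one compact subset of $J$. They generate $u$, and their values depend continuously on $u$.

It follows that $\operatorname{conv}\mathscr U$ is an open convex set with closure $\mathscr C_J$, and so equals the interior of $\mathscr C_J$. Write $\mu$ as a finite convex combination of points of $\mathscr U$, and let $U$ be the union of the neighborhoods just constructed around them. The translation in (a) handles $z$. ∎

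**Lemma B.3 (Matching Means).** *Suppose the design has no ordered pair. Let $\mu$ be the schedule of (1.1) with $\varepsilon=0$, $\beta\in(0,1)$ and $\gamma,\delta>0$. Then $\mu$ is interior to $\mathscr C_J$ for both $J=(\beta,1)$ and $J=(0,\beta)$.*

**Proof.** By Lemma B.2(b), $\mu\in\mathscr C_J$. Suppose it is not interior. Since $\mathscr C_J$ is a closed convex cone, there is a nonzero linear functional $\Lambda$ with $\Lambda\ge0$ on $\mathscr C_J$ and $\Lambda(\mu)=0$. The matrix $I-\beta W$ is invertible, so we can write
$$\Lambda(y)=\sum_i\sum_{x\in\mathcal S}\ell_i(x)\,r_i(x),\qquad r(x)=(I-\beta W)y(x).$$
Fix $i$ and $x^*\in\mathcal S$, and let $\mathcal F=\{x\in\mathcal S:x_{E_i}=x^*_{E_i}\}$.

Add $\pm t\,1\{\xi=x^*_{E_i}\}$ to agent $i$'s response in (1.1). Since $\gamma,\delta>0$, the profile stays weak for small $t>0$. Applying $\Lambda\ge0$ with both signs gives
$$\sum_{x\in\mathcal F}\ell_i(x)=0. \tag{B-1}$$
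This holds for every $i$ and $x^*$. Hence, for each agent $j$, any term of $r_j$ that depends only on $x_{E_j}$ contributes nothing to $\Lambda$.

We next build a profile that isolates $x^*$ within $\mathcal F$. Put $c_j=[W(I-\beta W)^{-1}]_{ij}>0$, so that $\bar y_i=\sum_jc_jr_j$. Define
$$s^*=\sum_{j\ne i}c_j,\qquad s_0=s^*-\min_jc_j,\qquad \psi(s)=\min\{1,\max\{0,s-s_0\}\}.$$
Choose $\eta$ with $\beta+\eta\in J$, and set
$$f_j(s,\xi)=\beta s+1\{\xi_j\ge x_j^*\}\qquad(j\ne i),$$
$$f_i(s,\xi)=\beta s+K\sum_{j\in E_i}(\xi_j-x_j^*)+\eta\,1\{\xi=x^*_{E_i}\}\,\psi(s).$$
For large $K$ this profile is weak. Its marginal peer effects lie between $\beta$ and $\beta+\eta$, so its schedule belongs to $\mathscr C_J$.

Let $x\in\mathcal F\setminus\{x^*\}$. Because there is no ordered pair, $x_j<x_j^*$ for some $j\notin E_i$. The solution of the system without the $\psi$ term thus has $\bar y_i\le s_0$. It also solves the full system, and by uniqueness $\psi(\bar y_i(x))=0$.

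At $x^*$ we must have $\psi(\bar y_i(x^*))>0$. Otherwise $r_i(x^*)=0$, so that $\bar y_i(x^*)=s^*>s_0$, a contradiction.

By (B-1), the value of $\Lambda$ at this schedule is $\eta\,\psi(\bar y_i(x^*))\,\ell_i(x^*)$. Therefore $\eta\,\ell_i(x^*)\ge0$ for every $i$ and $x^*$. The sign of $\eta$ depends only on $J$, so (B-1) forces every $\ell_i(x^*)$ to vanish. This contradicts $\Lambda\ne0$. ∎

**Lemma B.4 (Matching Distributions).** *Let $U\subset\mathscr V$ be open and let $\mu\in\operatorname{conv}U$. There is $\rho>0$ with the following property. Let $q$ be a positive integrable function on $\mathbb R^n$ whose logarithm is $\rho$-Lipschitz. For $x\in\mathcal S$, let $F_x$ be a continuous vector field with continuous distributional divergence, such that*
$$\|F_x\|+|\operatorname{div}F_x|\le\rho q .$$
*Then there is a finite positive measure on pairs $(u,z)\in U\times\mathbb R^n$ under which $u(x)+z-\mu(x)$ has density $q+\operatorname{div}F_x$, for every $x\in\mathcal S$.*

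**Proof.** Translating $U$, assume $\mu=0$. Write $0=\sum_{m=0}^M\lambda_mu^m$ with $u^m\in U$, $\lambda_m>0$ and $\sum_m\lambda_m=1$. Choose a closed ball $A\subset\mathbb R^n$, centered at zero and of positive radius, such that $u^0+\zeta\in U$ whenever $\zeta(x)\in A$ for all $x$. Fix a smooth probability density $\chi$ supported in $A$. Below, $\rho\le1$, and $C$ denotes constants that depend only on these choices.

*An approximate coupling.* Give $z$ the measure $q(z)\,dz$, and independently select $m$ with probability $\lambda_m$. If $m\ge1$, put $u=u^m$. If $m=0$, put $u=u^0+\zeta$, where the vectors $\zeta(x)$ are independent and uniform on $A$. Then $u$ is bounded and $\mathbb Eu=0$. The density of $u(x)+z$ is
$$\mathbb E\,q(\cdot-u(x))=q-\operatorname{div}H_x,\qquad H_x=\mathbb E\Big[u(x)\int_0^1q(\cdot-su(x))\,ds\Big].$$
Because $\mathbb Eu(x)=0$, we may subtract $q$ inside the integral. The Lipschitz bound on $\log q$ then gives $\|H_x\|+|\operatorname{div}H_x|\le C\rho q$.

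It remains to add $\operatorname{div}(F_x+H_x)$ to this density. Put
$$G_x=(F_x+H_x)(\cdot+u^0(x)),\qquad g_x=\operatorname{div}G_x.$$
Then $\|G_x\|+|g_x|\le C\rho q$.

*The correction.* Define
$$\widetilde G_x(z)=\int\chi(v)G_x(z+v)\,dv,\qquad \widetilde g_x(z)=\int\chi(v)g_x(z+v)\,dv,$$
so that $\widetilde g_x=\operatorname{div}\widetilde G_x$. Let
$$k_x(z,v)=\chi(v)\big[g_x(z+v)-\widetilde g_x(z)\big]+\nabla\chi(v)\cdot\widetilde G_x(z).$$
This kernel vanishes for $v\notin A$ and satisfies $|k_x(z,v)|\le C\rho q(z)$. It also satisfies
$$\int k_x(z,v)\,dv=0 \tag{B-2}$$
and
$$\int k_x(z-v,v)\,dv=g_x(z)-(\chi*\widetilde g_x)(z)+(\chi*\operatorname{div}\widetilde G_x)(z)=g_x(z). \tag{B-3}$$

We now change the coupling only on the event $m=0$. Given $z$, draw the vectors $\zeta(x)$ independently across $x$, with densities
$$v\mapsto\frac{1\{v\in A\}}{\operatorname{vol}(A)}+\frac{k_x(z,v)}{\lambda_0\,q(z)}.$$
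For small $\rho$ these are nonnegative, and by (B-2) they integrate to one. They are supported in $A$, so $u\in U$ still holds. By (B-3), the density of $u(x)+z$ changes by
$$g_x(\cdot-u^0(x))=\operatorname{div}(F_x+H_x).$$
It therefore becomes $q+\operatorname{div}F_x$. ∎

**Lemma B.5 (Sign Restrictions).** *Fix $\beta\in(0,1)$ and a matrix $Z$. Suppose that $\langle Z,(I-\beta W)\Pi\rangle$ is nonnegative for every linear model with all $\beta_i\ge\beta$, and nonpositive for every linear model with all $\beta_i\le\beta$. Then $Z\ge0$, and $z_{ik}=0$ whenever $k\in E_i$.*

**Proof.** In a linear model,
$$(I-\beta W)\Pi=\Gamma+\Delta W+(B-\beta I)W\Pi.$$
Taking $B=\beta I$ gives $\langle Z,\Gamma+\Delta W\rangle=0$ for all positive diagonal $\Gamma$ and $\Delta$. Hence $z_{ii}=0$ and $\sum_jz_{ij}w_{ij}=0$ for every $i$.

Next take $\beta_i>\beta$, and $\beta_j=\beta$ for $j\ne i$. Set $\Delta=0$ and let $\Gamma\to e_ke_k^\top$. The hypothesis gives
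$$(\beta_i-\beta)\,z_{ik}\,[W(I-BW)^{-1}]_{ik}\ge0.$$
The matrix entry is positive, so $z_{ik}\ge0$. This holds for all $i$ and $k$. Combined with $\sum_jz_{ij}w_{ij}=0$, it shows that $z_{ij}=0$ whenever $w_{ij}>0$. ∎
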